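# Exact local forecasts of explosive synchronization with ordinal methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordinal statistics measured at the hub of a network have been proposed, on numerical and experimental grounds, as an alarm for explosive synchronization. We turn this alarm into a forecast of the critical coupling. We prove that the forecast is asymptotically exact for a Kuramoto star with many nonidentical leaves, random initial phases and a slowly increasing coupling. The forward critical coupling remains random in the large-network limit, and we determine its law, which fills the whole interval below the classical threshold. Nevertheless, the turning rate of the hub's ordinal patterns, recorded at any single positive coupling before the jump, determines the critical coupling of that particular run. We also compute the hub's ordinal pattern transition entropy in this limit and show that it is not a monotone indicator.

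## I. Introduction

Many natural and engineered systems change state abruptly when a parameter drifts past a critical value. Early warning signals, such as a growing variance or autocorrelation, are meant to reveal the approach of that value [1]. In networks, where complete observation is rarely possible, they are often sought at a few sentinel nodes [2].

Explosive synchronization [3,4] is a hard case, because the order parameter stays at its incoherent level until it jumps. Lag-time statistics [5] and machine learning [6,7] have been used to anticipate it from records of many nodes. Leyva, Almendral, Letellier and Sendiña-Nadal [8] found that one node can suffice: in simulations and in an electronic experiment, the ordinal pattern transition (OPT) entropy of a hub rises well before the jump. More recently, Kato and Masuda [9] compared several indicators and sentinel choices in noisy Kuramoto networks. These local indicators are assessed numerically, by their trend or detection rate. None comes with a proof that it locates the transition.

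Even on a star, the quantity to be predicted is only partly understood. Let $K$ be the number of leaves and $\Delta$ the frequency gap between the hub and the leaves. Zou et al. [10] found a forward threshold of order $\Delta/\sqrt K$, with a prefactor that depends on the initial state. For identical leaves, planar equations for the order parameter [11–14] show that the incoherent state is a center, which disappears at the coupling $\Delta/\sqrt{2K+1}$. Xu, Chen and coworkers [12,13] pointed out that this value is only an upper limit, since the actual threshold depends on the initial phases. To our knowledge, neither this dependence nor a way of recovering it from data has been established.

This work settles both questions for large stars with nonidentical leaves. Theorem 1 gives the threshold of each run, its probability law and the shape of the jump. Theorem 2, the main result, recovers that threshold from one ordinal record of the hub. Theorem 3 identifies what the OPT entropy measures in the same limit. All results are analytical.

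## II. Methods

### A. Ordinal patterns and ordinal indicators

A signal is sampled at intervals $\tau$, and three consecutive samples are assigned one of six ordinal patterns according to their ranks [15]. We use two statistics of these patterns.

#### 1. Turning rate

A record of $n+2$ samples contains $n$ overlapping triples. The turning rate $\hat\alpha$ is the fraction of them that are not monotone [16]. Its use as a frequency estimator goes back to zero-crossing analysis [17].

#### 2. Ordinal pattern transition entropy

As in Ref. [8], the record is cut into disjoint triples. If $p_{\ell m}$ is the relative frequency with which pattern $\ell$ is followed by pattern $m$, then

$$
\mathcal H_{\rm T}=-\frac1{6\ln 6}\sum_{\ell,m=1}^{6}p_{\ell m}\ln p_{\ell m}.\tag{1}
$$

Both statistics are unchanged by a strictly monotone distortion of the signal.

### B. Star network and sweep protocol

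The hub has phase $\theta_0$, and the leaves have phases $\theta_1,\dots,\theta_K$:

$$
\dot\theta_0=\omega_0+d\sum_{j=1}^K\sin(\theta_j-\theta_0),\qquad
\dot\theta_j=\omega_j+d\sin(\theta_0-\theta_j).\tag{2}
$$

We use the frame that rotates at the mean leaf frequency, and measure time so that $\omega_0=\Delta=1$. We write

$$
\eta=K^{-1/2},\qquad d=\eta\kappa,\qquad \omega_j=\eta\Omega_j,\qquad \textstyle\sum_j\Omega_j=0 .
$$

Three assumptions hold throughout.

1. The leaf frequencies satisfy $|\Omega_j|\le\Omega$, with $\Omega>0$ independent of $K$, and are otherwise arbitrary.
2. The initial phases are independent and uniform.
3. The coupling grows as $\kappa(t)=\lambda\eta t$, where $\lambda>0$ is fixed and may be arbitrarily small.

The first assumption is the natural one, since a leaf can lock only if its detuning is at most $d$, which is of order $\eta$. The Kuramoto star of Ref. [8] has $\Omega\approx0.05$.

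As in Ref. [8], the observable is the hub's instantaneous frequency $v=\dot\theta_0$. The differences $\phi_j=\theta_j-\theta_0$ obey

$$
\dot\phi_j=\eta(\Omega_j-\kappa\sin\phi_j)-v,\qquad v=1+\eta\kappa\sum_j\sin\phi_j .\tag{3}
$$

Their moments $\mu_{pm}=K^{-1}\sum_j\Omega_j^p e^{im\phi_j}$ satisfy

$$
\dot\mu_{pm}=-imv\,\mu_{pm}+m\eta\Big[i\mu_{p+1,m}+\frac\kappa2(\mu_{p,m-1}-\mu_{p,m+1})\Big].\tag{4}
$$

In particular, $|\mu_{pm}|$ changes at a rate $O(\eta)$. Put $w=x+iy=\mu_{01}/\eta$, $a=\mu_{11}/\eta$ and $b=\mu_{02}/\eta$. Then $v=1+\kappa y$ and, exactly,

$$
\begin{aligned}
\dot w&=-ivw+\tfrac\kappa2+f,\qquad f=\eta\big(ia-\tfrac\kappa2 b\big),\\
\dot a&=-iva+i\mu_{21}-\tfrac\kappa2\mu_{12},\\
\dot b&=-2ivb+2i\mu_{12}+\kappa(\mu_{01}-\mu_{03}).
\end{aligned}\tag{5}
$$

The order parameter of the leaves is $R=|\mu_{01}|=\eta|w|$. Including the hub would change it by $O(1/K)$. For uniform phases, $w$ converges in law to a standard complex Gaussian. The initial fluctuation

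$$I=KR(0)^2$$

is therefore asymptotically exponential with mean one.

We define the critical coupling $\kappa^*$ as the value of $\kappa$ at which $R$ first reaches $K^{-1/4}$, a level far above the incoherent one. In the original units, $d^*=\kappa^*\Delta/\sqrt K$. Below, $o(1)$ denotes convergence to zero in probability as $K\to\infty$, uniformly on the time interval considered. Constants $C$ do not depend on $K$.

## III. Results

We first show that at fixed coupling the hub moves like a particle in a potential well. We then prove that the network synchronizes when the sweep carries this particle over the barrier. Finally, we read the energy of the particle from the ordinal patterns.

### A. Hub dynamics at fixed coupling

Setting $f=0$ and holding $\kappa$ fixed gives the *frozen system*

$$
\dot x=vy+\kappa/2,\qquad \dot y=-vx,\qquad v=1+\kappa y .\tag{6}
$$

It is the large-$K$ scaling limit of the planar equation of Refs. [11–14]. On $v>0$ it conserves

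$$
E=|w|^2+\ln v .\tag{7}
$$

For $\kappa>0$, the variable $q=\ln v$ obeys

$$
\ddot q=-g(q),\qquad g=v^2-v+\kappa^2/2,\tag{8}
$$

with mechanical energy $\kappa^2E/2$. For $\kappa<1/\sqrt2$ there are a center and a saddle, at

$$v_{c}=\tfrac12\big(1+\sqrt{1-2\kappa^2}\big),\qquad v_{s}=\tfrac12\big(1-\sqrt{1-2\kappa^2}\big).$$

The saddle has energy $E_s(\kappa)=(1-v_s)^2/\kappa^2+\ln v_s$, and we write $h=E_s-E$.

The *well* $\mathcal W=\{v>v_s,\ h>0\}$ is filled with closed orbits and bounded by a separatrix. At $\kappa=0$ it is the whole plane. Every orbit outside the well with $v>0$ and $h\ne0$ has $v\to0$.

We denote the period of a closed orbit by $T(E,\kappa)$ and the time average over it by $\langle\cdot\rangle$. Both are quadratures, since $|x|=[E-\ln v-(v-1)^2/\kappa^2]^{1/2}$ and $dt=|dv|/(\kappa v|x|)$.

**Lemma 1.** *For $0<\kappa<1/\sqrt2$, the period increases strictly with $E$, from $T_c=2\pi/\sqrt{v_c(2v_c-1)}>2\pi$ at the center to infinity at the separatrix.*

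*Proof.* We verify Chicone's convexity criterion [18] by an argument of the type used by Schaaf [19]. Let $U$ be the potential of Eq. (8), measured from its minimum. Let $q=Q(\xi)$ be the increasing solution of $U=\xi^2/2$. An orbit of amplitude $r$ in $\xi$ has

$$
T=\int_0^{2\pi}Q'(r\sin u)\,du,\qquad \frac{dT}{dr}=r\int_0^{2\pi}Q'''(r\sin u)\cos^2u\,du .
$$

From $Q'^2=2U/g^2$ we obtain $Q'''=Q'M/g^4$, where

$$M=2US-3g^2g',\qquad S=3g'^2-gg''.$$

It is enough to show that $M>0$ away from the center.

We have $g'=v(2v-1)$, $g''=v(4v-1)$ and $g'''=v(8v-1)$. Three cases show that $S>0$ for $v>v_s$.

- If $v\le1/4$, then $-v<g<0$, so $gg''\le v^2(1-4v)<3g'^2$.
- If $v>1/4$ and $g\le0$, both terms of $S$ are nonnegative and they do not vanish together.
- If $g>0$, then $g<(v-\frac12)^2$, so $S>v(v-\frac12)^2(8v+1)$.

Differentiation now gives

$$
\Big(\frac MS\Big)'=\frac{g^3(5g''^2-3g'g''')}{S^2}=\frac{g^3v^2(32v^2-10v+2)}{S^2},
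$$

which has the sign of $g$. Hence $M/S$ has a strict minimum at the center, where it vanishes. The limits of $T$ are those at a nondegenerate center and at a saddle loop. ∎

At fixed $w$ we have $\partial_\kappa E=y/v$. The candidate equation for the slow drift is therefore

$$
\frac{dE}{d\kappa}=F(E,\kappa):=\Big\langle\frac yv\Big\rangle=\frac{1-\langle v^{-1}\rangle}{\kappa}.\tag{9}
$$

Let $J(E,\kappa)=\pi^{-1}\iint v^{-1}dx\,dy$, integrated over the inside of the orbit, and let $J_s(\kappa)$ be its value on the separatrix.

**Lemma 2.** *A solution of Eq. (9) that starts at a coupling $\kappa_1\ge0$ on a closed orbit of energy $E$, other than the center, reaches the separatrix at a coupling $\Gamma(E,\kappa_1)<1/\sqrt2$. The function $\Gamma$ is continuous, and strictly decreasing in $E$. Moreover, $\Gamma(I):=\Gamma(I,0)$ maps $(0,\infty)$ onto $(0,1/\sqrt2)$, and*

$$E_s(\kappa)\le\Gamma^{-1}(\kappa)\le J_s(\kappa).$$

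*Proof.* Averaging Eq. (8) gives $\langle v\rangle^2\le\langle v^2\rangle<\langle v\rangle$. Thus $\langle v^{-1}\rangle\ge1/\langle v\rangle>1$, and $F<0$ for $\kappa>0$.

The saddle is a critical point of $E$, so $E_s'=(1-v_s^{-1})/\kappa$. Along a solution,

$$
\frac{dh}{d\kappa}=-\frac1\kappa\big\langle v_s^{-1}-v^{-1}\big\rangle<0 .\tag{10}
$$

The speed of the frozen flow is $v|\nabla E|/2$. The measure $v^{-1}dx\,dy$ is therefore $\frac12\,dE\,dt$. When $J$ is differentiated along Eq. (9), the contribution of the moving boundary is proportional to $F-\langle y/v\rangle=0$. What remains is

$$
\frac{dJ}{d\kappa}=-\frac1\pi\iint\frac y{v^2}\,dx\,dy=\int_0^J(-F)\,dJ' ,\tag{11}
$$

where the last integral runs over the enclosed orbits. So $J$ increases along each solution, and so does the difference in $J$ between two solutions.

Since $J_s\to0$ as $\kappa\to1/\sqrt2$, each solution meets the separatrix before that value. Two different solutions cannot meet it at the same coupling, which proves strict monotonicity.

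Near the separatrix, and locally uniformly in $\kappa$, we have $T\le C(1+|\ln h|)$. Also, $\oint(v_s^{-1}-v^{-1})\,dt$ is bounded below by a positive constant there. By Eq. (10), a solution with small $h$ at coupling $\kappa$ satisfies

$$
0<\Gamma-\kappa\le Ch(1+|\ln h|).\tag{12}
$$

Together with continuous dependence inside the well, this proves continuity.

At $\kappa=0$ we have $E=J=I$. As $E$ decreases and $J$ increases, $E_s(\Gamma(I))\le I\le J_s(\Gamma(I))$. The second inequality forces $\Gamma(I)\to0$ as $I\to\infty$. Finally, on any interval $[0,\bar\kappa]$ with $\bar\kappa<1/\sqrt2$, Eq. (11) gives $dJ/d\kappa\le CJ$ for small $J$. Hence $\Gamma(I)\to1/\sqrt2$ as $I\to0$. ∎

### B. Abrupt synchronization transition in the Kuramoto star

**Theorem 1.** *Let $K\to\infty$.*

*(i) We have $\kappa^*=\Gamma(I)+o(1)$. Consequently,*

$$
\mathbb P(\kappa^*\le\kappa)\longrightarrow e^{-\Gamma^{-1}(\kappa)},\qquad 0<\kappa<1/\sqrt2 .\tag{13}
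$$

*(ii) For every $\gamma>0$, the supremum of $\sqrt K R$ over $\kappa\le\kappa^*-\gamma$ is bounded in probability.*

*(iii) On the event $\beta:=\Omega/\kappa^*\le1/10$, and for $\kappa\ge\kappa^*$ in any bounded range,*

$$
c_-\tanh(c_-\Phi)-o(1)\le R\le c_+\tanh(c_+\Phi)+o(1),\tag{14}
$$

*where $c_\pm=\sqrt{1\pm8\beta^2}$ and $\Phi=(\kappa^2-\kappa^{*2})/(4\lambda)$.*

The jump has width of order $\lambda$, so it becomes a step as the sweep is slowed down. Its position depends neither on $\lambda$ nor on the leaf frequencies.

The classical threshold $\Delta/\sqrt{2K+1}$ corresponds to $\kappa=1/\sqrt2$, the upper end of the law (13). In Ref. [11] this value is attained because the number of leaves tends to infinity at a fixed hub weight. In the unweighted star (2), the incoherent basin is as small as the initial fluctuations, and these never become negligible.

The proof has to handle a perturbation $f$ that is as large as the sweep rate and passes through infinitely many resonances. We use averaging in measure, following an idea of Anosov and Kasuga (see Ref. [20], and Ref. [21] for separatrix crossing). Since the dimension grows with $K$, we give the whole argument.

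#### 1. Averaging estimates

Fix $0<I_0<I_1$ and work on the event $I\in[I_0,I_1]$, whose probability can be made arbitrarily close to one. Choose $\bar\kappa\in(\Gamma(I_0),1/\sqrt2)$ and put $\kappa_-=\Gamma(I_1)/2$.

On the part of the well with $E\le I_1+1$ and $\kappa\le\bar\kappa$, the frequency $v$ has a positive lower bound. Only small $\kappa$ needs checking. There, $v_s\le v\le\frac12$ would give $E\ge(4\kappa^2)^{-1}+\ln(\kappa^2/2)>I_1+1$.

Choose $v_e>0$ below this bound, with $v_e\le\kappa_-^2/32$. The set

$$\mathcal D=\{(w,\kappa):0\le\kappa\le\bar\kappa,\ E\le I_1+1,\ v\ge v_e\}$$

is compact. Put $B=1+\ln(1/v_e)+\max_{\mathcal D}|w|/v_e$. Let $t_e$ be the first time at which one of the following occurs:

$$\kappa=\bar\kappa,\qquad E=I_1+1,\qquad v=v_e,\qquad \int_0^t\kappa x\,dt'=B.$$

The divergence of the $K$-dimensional flow (3) is exactly $-2\kappa x$. By Liouville's formula, every nonnegative function $\Xi$ of the phases satisfies

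$$
\mathbb E\big[\Xi(\phi(t));\ t\le t_e\big]\le e^{2B}\,\mathbb E_{\rm u}[\Xi],\tag{15}
$$

where $\mathbb E_{\rm u}$ is the average over uniform phases. The constant does not depend on $K$.

For $m\ge1$ we have $\mathbb E_{\rm u}|\mu_{pm}|^2\le C\eta^2$. Apply Eq. (15) and Chebyshev's inequality at the $O(1/\eta)$ integer times up to $t_e$. Since $|\mu_{pm}|$ varies at a rate $O(\eta)$, we obtain

$$
\sup_{t\le t_e}|\mu_{pm}|=o(1)\qquad(m\ge1).\tag{16}
$$

This smallness persists for any further time $o(1/\eta)$.

Equations (5) and (16) and Gronwall's inequality give a *shadowing property*. Fix $L$. Uniformly in $t\le t_e$ and $0\le u\le L$, the point $w(t+u)$ is within $o(1)$ of the frozen orbit started at $w(t)$. If $v^0$ is the hub frequency on that orbit, then

$$
a(t+u)=a(t)\,e^{-i\int_0^uv^0}+o(1)(1+|a(t)|).
$$

The same holds for $b$, with $2v^0$ in place of $v^0$.

**Lemma 3.** *Let $\mathcal W_{h_0}=\mathcal W\cap\{h>h_0\}$.*

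*(a) The time spent outside $\mathcal W_{h_0}$ before $t_e$, multiplied by $\eta$, tends to zero in probability as $K\to\infty$ and then $h_0\to0$.*

*(b) If $G(w,\kappa)$ is continuous on $v>0$, then for $t\le t_e$ the quantities*

$$
\eta\int_0^tGa\,dt',\qquad \eta\int_0^tGb\,dt',\qquad \eta\int_0^t\big(G-\langle G\rangle\mathbf 1_{\mathcal W}\big)dt'
$$

*are all $o(1)$.*

*Proof.* (a) Consider first the layer $|h|\le h_0$ in $\mathcal D$. By Eq. (15) and the central limit theorem, $\eta$ times the expected time spent there is asymptotically at most $C$ times the Gaussian measure of the layer, integrated over $\kappa$. This tends to zero with $h_0$.

The remaining points lie in the compact set $(\mathcal D\setminus\mathcal W)\cap\{|h|\ge h_0\}$. All frozen orbits from this set reach $v<v_e/2$ within some common time $L$. By shadowing, with probability tending to one, $t_e$ occurs within time $L$ of the first visit to this set.

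(b) Let $\chi$ be a continuous cutoff that vanishes outside $\mathcal W_{h_0}$, equals one on $\mathcal W_{2h_0}$, and depends only on $h$ inside the well. Equation (15) bounds $\mathbb E\,\eta\int_0^{t_e}(|a|^2+|b|^2)\,dt$ by a constant. By part (a) and the Cauchy–Schwarz inequality, it suffices to treat $\chi G$.

Replace each integrand by its moving average over a time $L$. By Eq. (16), this changes the quantities by $o(1)$. By shadowing, the moving average can then be evaluated on the frozen orbit, with a further error $o(1)$.

For $\chi(G-\langle G\rangle)$, the frozen average is $O(1/L)$. For $\chi Ga$ and $\chi Gb$ it is $a\mathcal A_L$ and $b\mathcal A_L$, where

$$
\mathcal A_L(w,\kappa)=\frac1L\int_0^L\chi G\;e^{-im\int_0^uv^0}du,
$$

with $m=1$ and $m=2$, respectively.

Successive periods contribute to this integral with the ratio $e^{-im\Theta}$, where $\Theta=\oint v\,dt$. Thus $\mathcal A_L\to0$ as $L\to\infty$, unless $m\Theta\in2\pi\mathbb Z$. For $\kappa>0$, the function $\Theta$ is analytic in $E$, and $\Theta\ge v_sT$ diverges at the separatrix. The exceptional energies are therefore countable.

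Equation (15) gives

$$
\mathbb E\,\eta\int_0^{t_e}|a\mathcal A_L|\,dt\le C\int_0^{\bar\kappa}\big(\mathbb E_{\rm u}[|\mathcal A_L|^2\mathbf 1_{\mathcal D}]\big)^{1/2}d\kappa ,
$$

and likewise for $b$. Let $K\to\infty$, using the central limit theorem, and then $L\to\infty$, using dominated convergence. The right side tends to zero. ∎

#### 2. Proof of Theorem 1

*Step 1: drift to the separatrix.* The full system satisfies

$$
\begin{aligned}
\dot v&=-\kappa xv+\kappa\,\mathrm{Im}f+\lambda\eta y,\\
\dot E&=\lambda\eta\,y/v+2\,\mathrm{Re}(\bar wf)+\kappa\,\mathrm{Im}f/v .
\end{aligned}\tag{17}
$$

Divide the first equation by $v$ and integrate both. By Lemma 3, the terms containing $f$ contribute $o(1)$. For $t\le t_e$ we obtain $\int_0^t\kappa x\,dt'\le B-1+o(1)$ and

$$
E(t)=I+\int_0^{\kappa(t)}F\,\mathbf 1_{\mathcal W}\,d\kappa+o(1).\tag{18}
$$

Since $F\le0$, also $E\le I_1+o(1)$. With probability tending to one, the stop is therefore caused by $v=v_e$ or by $\kappa=\bar\kappa$.

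Fix a small $h_0>0$. The function $F$ is smooth near the solution of Eq. (9) that starts from $I$, up to the coupling at which that solution has $h=h_0$. By Gronwall's inequality, $E(t)$ follows this solution within $o(1)$. The state stays in the well during this stage, so no stop occurs.

Afterwards, Eqs. (10) and (18) show that $h$ cannot increase by more than $o(1)$. Indeed, its drift is negative in the well, and by Lemma 3(a) the time spent outside the well is $o(1/\eta)$. The state therefore stays outside $\mathcal W_{2h_0}$ until $t_e$.

By Lemma 3(a) again, the coupling increment during this last stage is arbitrarily small if $h_0$ is small. With Eq. (12), this gives

$$\kappa(t_e)=\Gamma(I)+o(1).$$

In particular, $\kappa_-<\kappa(t_e)<\bar\kappa$, and the stop is caused by $v=v_e$.

*Step 2: escape.* At $t_e$ we have $\dot v\le0$, so Eq. (17) gives $x\ge-o(1)$. For a further time $O(K^{1/4})$, all moments with $m\ge1$ remain $o(1)$, and so does $f$.

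In the band $|v|\le2v_e$, the coordinate $y$ is bounded and $vy=v(v-1)/\kappa\ge-\kappa/16$. Hence

$$
\dot x\ge\kappa/4,\qquad \frac{d|v|}{dt}\le-\kappa x|v|+o(1).
$$

During the first unit of time, $|v|\le v_e+o(1)$. Later, $x\ge\kappa_-/5$, so $|v|$ decreases at the edge of the band. The state cannot leave the band, and $|w|$ reaches $K^{1/4}$ within a time $O(K^{1/4})$.

Thus $\kappa^*=\kappa(t_e)+o(1)$. This proves (i). Statement (ii) follows because $w$ is bounded on $\mathcal D$.

*Step 3: growth of the order parameter.* Let $s=(\kappa-\kappa^*)/\lambda$, and let primes denote $d/ds=\eta^{-1}d/dt$.

As long as $R\ge K^{-1/4}$, we have $x\ge K^{1/4}/2$. Since $f$ is bounded, Eq. (17) keeps the state in the band. Therefore $\arg w=o(1)$ and

$$
R'=\kappa/2+\mathrm{Re}f+o(1).\tag{19}
$$

For $|\omega|\le\Omega$, let $z_\omega$ solve

$$
z'=i(\omega-v/\eta)z+\tfrac\kappa2(1-z^2),\qquad z(0)=0 .
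$$

The variable $e^{i\phi_j}$ solves the same equation with $\omega=\Omega_j$, and the flow consists of automorphisms of the unit disk [22]. By the mean value property, averaging $e^{im\phi(s)}$ over a uniform initial phase gives $z_\omega^m$.

For any motion of the hub, $e^{i\phi(s)}$ is Lipschitz in $\omega$ and $\phi(0)$, with a constant that is bounded for bounded $s$. The functions $\omega^pe^{im\phi(s)}$ thus form a totally bounded family. To any given accuracy, each is approximated by one of finitely many polynomials in $\omega$ and $e^{\pm i\phi(0)}$. At $s=0$, all moments with $m\neq0$ are $o(1)$. Hence

$$
\mu_{pm}(s)=K^{-1}\sum_j\Omega_j^p\,z_{\Omega_j}^m+o(1).
$$

Put $\delta=\max_j|z_{\Omega_j}-z_0|$. Using $\sum_j\Omega_j=0$, we find, up to $o(1)$,

$$|z_0-R|\le\delta,\qquad |\mu_{11}|\le\Omega\delta,\qquad |\mu_{02}-R^2|\le\delta^2.$$

Moreover,

$$
(z_\omega-z_0)'=i\omega z_0+\big[i(\omega-v/\eta)-\tfrac\kappa2(z_\omega+z_0)\big](z_\omega-z_0).
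$$

With $\delta'$ denoting the upper right derivative, these relations and Eq. (19) give

$$
\begin{aligned}
\big|R'-\tfrac\kappa2(1-R^2)\big|&\le\Omega\delta+\tfrac\kappa2\delta^2+o(1),\\
\delta'&\le\Omega(R+\delta)-\kappa\big(R-\tfrac32\delta\big)\delta+o(1).
\end{aligned}\tag{20}
$$

Let $\varrho=2\beta\le1/5$, so that $\Omega\le\varrho\kappa/2$. Initially $\delta=0<\varrho R$. If $\delta=\varrho R$ at some time, then

$$
(\varrho R-\delta)'\ge\frac{\kappa\varrho}2\big[1-(1+\varrho+\varrho^2)R+(1-3\varrho-\varrho^2)R^2\big]-o(1).
$$

For $0\le R\le1$, the bracket is at least $1-1.24R+0.36R^2\ge0.12$. Hence $\delta\le\varrho R$ persists.

The first line of Eq. (20) becomes

$$|dR/d\Phi-(1-R^2)|\le8\beta^2+o(1).$$

In particular, $R$ cannot fall below $K^{-1/4}$, so these estimates remain valid. Comparison with the solutions of $dR/d\Phi=c_\pm^2-R^2$ gives Eq. (14). ∎

The jump is macroscopic for every $\Omega$. Equation (4) gives $|f|\le Cs+o(1)$, so Eq. (19) gives $R'\ge\kappa/4$ on an interval of $s$ that is independent of $K$ and of $\lambda\le1$.

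### C. Predicting the explosive transition from the hub

The law (13) has no atoms. No forecast based only on the parameters of the network can therefore be consistent, and the particular run has to be observed.

Fix an observation coupling $0<\kappa_1<1/\sqrt2$ and a sampling time $0<\tau\le\pi$. Given a turning rate $\alpha$, define the forecast $\mathcal P(\alpha)$ in two steps.

1. Find the energy $E$ for which $T(E,\kappa_1)=2\tau/\alpha$. It is unique by Lemma 1.
2. Integrate Eq. (9) from $(E,\kappa_1)$ to the separatrix, and set $\mathcal P(\alpha)=\Gamma(E,\kappa_1)$.

By Lemmas 1 and 2, $\mathcal P$ is continuous and strictly increasing on $(0,2\tau/T_c)$. We extend it by $\kappa_1$ on the left and by $1/\sqrt2$ on the right.

**Theorem 2.** *Record $n+2$ samples of the hub frequency, or of any strictly monotone function of it, starting when $\kappa=\kappa_1$. Condition on $\kappa^*>\kappa_1$, and let $K\to\infty$.*

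*(i) For every fixed $n$,*

$$
\mathcal P(\hat\alpha-2/n)-o(1)\le\kappa^*\le\mathcal P(\hat\alpha+2/n)+o(1).
$$

*(ii) If $n\to\infty$ with $n=o(\sqrt K)$, then $\mathcal P(\hat\alpha)=\kappa^*+o(1)$.*

*Proof.* By Theorem 1 and the continuity of the law (13), we may assume that $I\in[I_0,I_1]$ and $\Gamma(I)\ge\kappa_1+\gamma$ for some $\gamma>0$. The excluded event has arbitrarily small probability.

Let $E_1$ be the value at $\kappa_1$ of the solution of Eq. (9) that starts from $I$. Put $T=T(E_1,\kappa_1)$ and $\vartheta=2\pi\tau/T$. Lemma 1 gives $0<\vartheta<\pi$, and by construction

$$\mathcal P(\vartheta/\pi)=\Gamma(I)=\kappa^*+o(1).$$

A closed orbit of Eq. (8) is even about its maximum and monotone over each half period. On it, $v$ is a strictly increasing function $\Psi$ of $\cos(2\pi t/T)$.

By Step 1 above, the energy is $E_1+o(1)$ throughout the record. By shadowing, every stretch of fixed length then has samples

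$$
v_j=\Psi\big(\cos(\varphi+j\vartheta)\big)+o(1)\tag{21}
$$

for some phase $\varphi$.

Without the error term, $v_{j+1}-v_j$ has the sign of $-\sin\psi_j$, where $\psi_j=\varphi+(j+\frac12)\vartheta$. Put $\sigma=\frac13\min(\vartheta,\pi-\vartheta)$. When $\psi_j$ is at distance at least $\sigma$ from $\pi\mathbb Z$, the difference is bounded away from zero, and the error does not change its sign.

The observed signs are therefore those of $-\sin\tilde\psi_j$, for some phases with $|\tilde\psi_j-\psi_j|\le\sigma$. The increments of $\tilde\psi_j$ lie in $(0,\pi)$. The number of turning points thus equals the number of multiples of $\pi$ between $\tilde\psi_0$ and $\tilde\psi_n$. This interval has length within $2\sigma\le\pi/3$ of $n\vartheta$. With probability tending to one,

$$
|\hat\alpha-\vartheta/\pi|<2/n .\tag{22}
$$

The monotonicity of $\mathcal P$ gives (i).

For (ii), cut the record into stretches of $n_0$ triples and apply Eq. (22) to all of them. This is allowed because shadowing is uniform in time. Letting $n_0\to\infty$ gives $\hat\alpha=\vartheta/\pi+o(1)$, and the continuity of $\mathcal P$ completes the proof. ∎

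The observation coupling can be any fixed positive fraction of the critical one. The forecast needs no training data and no knowledge of the individual leaves or of $\lambda$. It uses only $d$, the hub degree $K$ and the gap $\Delta$. The gap can itself be read from the turning rate at weak coupling, where the period tends to $2\pi/\Delta$.

The proof of Eq. (22) also allows arbitrary measurement errors below a positive level. This level depends on the orbit and on $\tau$, but not on $n$.

### D. Ordinal transition entropy of the hub

Equation (21) says that the hub has the ordinal patterns of a sampled sinusoid. This determines its OPT entropy as well.

For $0<\vartheta<\pi$, let $A_1,\dots,A_6$ be the arcs into which the circle is cut by the points $0,\pm\vartheta/2$ modulo $\pi$. Let $\mathcal H_*(\vartheta)$ be the value of Eq. (1) for

$$
p_{\ell m}=\frac{|(A_\ell+3\vartheta)\cap A_m|}{|A_\ell|}.
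$$

**Theorem 3.** *Under the conditions of Theorem 2(ii), $\mathcal H_{\rm T}=\mathcal H_*(\vartheta)+o(1)$, where $\vartheta=2\pi\tau/T$. The function $\mathcal H_*$ is continuous and vanishes exactly at $\pi/3$ and $2\pi/3$. For $\vartheta\le\pi/4$,*

$$
\mathcal H_*=\frac1{3\ln6}\left[\ln(\pi-\vartheta)-\frac{(\pi-4\vartheta)\ln(\pi-4\vartheta)+\vartheta\ln\frac\vartheta2+2\vartheta\ln2\vartheta}{\pi-\vartheta}\right].\tag{23}
$$

*In particular, $\mathcal H_*\to0$ as $\vartheta\to0$.*

*Proof.* Consider a triple of the sinusoid whose middle sample has phase $\varphi$. Each of its three comparisons changes sign at one pair of antipodal endpoints of the arcs. The six arcs therefore carry the six patterns. The next disjoint triple has phase $\varphi+3\vartheta$.

The angle $\vartheta$ is a strictly monotone function of $I$, whose limiting law has a density. In the limit, $\vartheta/\pi$ is thus almost surely irrational. By Weyl's equidistribution theorem, the frequency of the pair $(\ell,m)$ in a long stretch approaches $|(A_\ell+3\vartheta)\cap A_m|/2\pi$, uniformly in the starting phase.

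The error in Eq. (21) affects only phases near the endpoints, which form an arbitrarily small fraction. Summing over stretches proves the convergence. Continuity of $\mathcal H_*$ is immediate from its definition.

The entropy vanishes exactly when the rotation by $3\vartheta$ maps each arc into a single arc, that is, when it preserves the set of endpoints. This requires either $3\vartheta\in\pi\mathbb Z$ or six equally spaced endpoints. The second possibility means $\vartheta=2\pi/3$, which is covered by the first.

For $\vartheta\le\pi/4$, each of the four short arcs maps into one long arc. Each of the two long arcs splits into pieces of lengths $\pi-4\vartheta$, $\vartheta/2$, $\vartheta/2$ and $2\vartheta$. This gives Eq. (23). ∎

During a sweep, $\vartheta$ moves continuously from $\tau$ at zero coupling to $0$ at the threshold. The trend of the limiting entropy therefore depends on the sampling time.

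- For $\tau=\pi/3$, the entropy starts at zero and initially rises.
- For $\tau=\pi/2$, it starts positive, vanishes at an intermediate coupling and rises again.
- For every $\tau\le\pi$, it tends to zero at the threshold.

In this limit, the OPT entropy responds to the slowing of the hub's oscillation, but it is a non-monotone function of the period. The turning rate is inversely proportional to the period and can always be inverted.

This does not contradict the rise reported in Ref. [8] for $K=30$. Long records of a small network also contain slow modulations of the signal, which our limit excludes.

## IV. Conclusions

For the large Kuramoto star, the ordinal patterns of the hub determine the coupling at which explosive synchronization will occur. The sweep preserves a memory of the initial fluctuation of the order parameter. This memory makes the threshold random, with the law (13), and it is stored in the period of the hub's frequency. A count of turning points recovers it with an error that vanishes as the network and the record grow.

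The results are asymptotic, and we give no convergence rate in $K$. They concern sweeps that last a time of order $\sqrt K$, with sine coupling and no dynamical noise. Phase lags, noise or much slower sweeps may erase the memory on which the forecast relies. The scale-free networks, Chialvo maps and Rössler oscillators of Ref. [8] are not covered.

Future work could quantify the finite-size error and determine whether the hubs of those systems carry a similar slow variable.
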